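# The asymptotically sharp constant for discrete Riesz vectors, and Burkholder's inequality under predictable control of jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the best dimension-free $L^p$ constant for the Riesz vector on the Hamming cube is $\frac2\pi p+O(\sqrt{p\log p})$. On $\mathbb Z^n$ the same holds with a normalizing factor $\sqrt2$. The best previous upper bound, due to D'Emilio, is asymptotically larger by a factor $\sqrt{2\pi}$. We also remove the continuity assumption from D'Emilio's predictable subordination theorem while keeping the sharp constant $p^*-1$. The resulting inequality contains both that theorem and the Burkholder–Wang theorem.

## 1. Introduction

Throughout, $p'=p/(p-1)$ and $p^*=\max(p,p')$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, are absolute.

### 1.1. Previous results

Let $X,Y$ be càdlàg martingales in a real separable Hilbert space $\mathbb H$, with $|Y_0|\le|X_0|$. Put $\|X\|_p=\sup_t\|X_t\|_p$. Burkholder [B] and Wang [W] proved the sharp inequality
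$$\|Y\|_p\le(p^*-1)\|X\|_p,\qquad 1<p<\infty,\tag{1}$$
when $d[Y]\le d[X]$. D'Emilio [D, Theorem A], building on [DW], proved (1) in two further cases:

- $p\ge2$, $Y$ is continuous and $d\langle Y\rangle\le d\langle X\rangle$;
- $p\le2$ and $d\langle Y\rangle\le d\langle X^c\rangle$.

Neither of these two theorems contains the other.

The main application in [D] concerns Riesz vectors. On $\{-1,1\}^n$ let $D_jf(x)=\frac12(f(x)-f(x^{(j)}))$, where $x^{(j)}$ is $x$ with its $j$-th sign flipped. Let $\Delta=\sum_jD_j$ and $\mathbf R=(D_j\Delta^{-1/2})_j$. On $\mathbb Z^n$ let $\mathbf R=(\partial_j^\pm\Delta^{-1/2})_{j,\pm}$, where $\partial_j^\pm$ are the forward and backward differences and $\Delta$ is the nonnegative lattice Laplacian. Let $c_p$ denote either of
$$\sup_n\|\mathbf R\|_{L^p(\{-1,1\}^n)\to L^p(\ell^2_n)},\qquad 2^{-1/2}\sup_n\|\mathbf R\|_{\ell^p(\mathbb Z^n)\to\ell^p(\ell^2_{2n})}.$$
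As in [D, DIPV], the input functions are real-valued. In both cases $c_2=1$.

Lust-Piquard [LP1, LP2] proved that $c_p<\infty$ for $2\le p<\infty$; see also [JMP]. This fails for $p<2$. Domelevo, Ivanisvili, Petermichl and Volberg [DIPV] proved $c_p\le1024(p-1)$ and $c_p\gtrsim p$. The best upper bound I know of is [D, Theorem C]:
$$c_p\le 2/z_{p'}\sim\sqrt{8/\pi}\,p\approx1.596\,p,$$
where $z_q$ is the largest zero of the parabolic cylinder function $D_q$.

### 1.2. New results

**Theorem 1.** For $2\le p<\infty$,
$$\cot\frac{\pi}{2p}\le c_p\le\min\Big\{\frac2\pi p+C\sqrt{p\log p},\ \ 0.85\,p\Big\}.$$
In particular, $c_p/p\to2/\pi\approx0.637$. The upper bounds hold for the Riesz vector of every irreducible symmetric random walk on a finite abelian group.

Theorem 1 improves on $2/z_{p'}$ for every $p\geq 2$. Indeed, $1/z_{p'}$ is an admissible $L^{p'}$ constant for orthogonal subordinate martingales [O1], so the sharpness result of [BW] gives $2/z_{p'}\ge2\cot\frac\pi{2p}\ge p$. The exact value of $c_p$ for fixed $p>2$ is not determined here.

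For the martingale theorem, assume that $X-X_0$ and $Y-Y_0$ are locally square-integrable. For $a>0$ and $h,k\in\mathbb H$ put
$$\Theta_a(h,k)=(|k|-|h|)_+(|h|+|k|-a)_+-(|h|+|k|)(|h|-|k|-a)_+ .$$
This number lies between $0$ and $|k|^2-|h|^2$. Let $\mathsf S^a(X,Y)$ be the predictable compensator of $\sum_{s\le t}\Theta_a(\Delta X_s,\Delta Y_s)$.

**Theorem 2.** Let $|Y_0|\le|X_0|$. Then (1) holds in each of the following cases.

- **(a)** $p\ge2$, $d\langle Y\rangle\le d\langle X\rangle$, and $d\mathsf S^a(X,Y)\le0$ for all $a>0$.
- **(b)** $1<p\le2$, and $d\langle Y\rangle+d\mathsf S^a(Y,X)\le d\langle X\rangle$ for all $a>0$.

**Corollary 3.** Let $|Y_0|\le|X_0|$. Then (1) holds in each of the following cases.

1. $p\ge2$, $d\langle Y\rangle\le d\langle X\rangle$ and $|\Delta Y|\le|\Delta X|$.
2. $1<p\le2$ and $d\langle Y^c\rangle+dV\le d\langle X^c\rangle$, where $V$ is the compensator of $\sum(|\Delta Y|^2-|\Delta X|^2)_+$.
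3. $1<p<\infty$, $X$ and $Y$ have no common jumps, $d\langle Y^c\rangle\le d\langle X^c\rangle$, and $dV_Y^a\le dV_X^a$ for all $a>0$. Here $V_X^a$ is the compensator of $\sum\mathbf 1_{\{|\Delta X|>a\}}$.

Cases 1 and 2 contain both Wang's theorem and [D, Theorem A], so the constant is sharp. Case 3 applies to $X=\int H\,dZ$ and $Y=\int K\,dZ'$, where $Z,Z'$ are independent copies of a square-integrable pure-jump Lévy martingale and $|K|\le|H|$ are predictable in the joint filtration. Neither earlier theorem covers this example.

### 1.3. Methods and credit

In $\mathbb R^n$, bounds for the Riesz vector in terms of the Hilbert transform come from the method of rotations [IM, Pi]; see [X1] for large $p$. That method does not apply directly to the cube.

We use instead the Bellman function $\rho\log(\rho/\cos\lambda u)$. It is dual to the harmonic function $e^{\lambda v}\cos\lambda u$ behind Zygmund's exponential inequality. Its continuous and jump contributions cancel only after being added, as in [D, DW]. The main new step is a comparison of two heights in the half-space, which shows that the direction of a vector-valued test function can be treated as constant.

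The passage to $L^p$ follows O'Neil and Weiss [OW]. The auxiliary bound $0.85p$ is a quantitative form of the noncommutative Gaussian method of [LP1, JMP, GPPR]. Theorem 2 uses Osękowski's integration method [O2].

## 2. Setting

Let $\Gamma$ be a finite abelian group. Write $\mathbb E$ for the uniform average and $|A|=\mathbb E\mathbf 1_A$. Let $\mu$ be a finite symmetric measure whose support generates $\Gamma$. Let $\mathcal H=L^2(\mu;\mathbb R)$, with inner product $\xi\cdot\eta=\int\xi_h\eta_h\,d\mu(h)$ and norm $|\cdot|$. Put
$$F^h(x)=F(x+h),\qquad\delta_hF=F^h-F,\qquad\nabla F=(\delta_hF)_h,$$
$$L=\nabla^*\nabla=-2\int\delta_h\,d\mu(h),\qquad R=\nabla L^{-1/2},$$
where $L^{-1/2}$ vanishes on constants.

On the cube, giving mass $1/4$ to each generator yields $|Rf|=|\mathbf Rf|$. On $(\mathbb Z/M)^n$ or $\mathbb Z^n$, giving mass $1/2$ to each $\pm e_j$ yields $|Rf|=|\mathbf Rf|/\sqrt2$.

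For Hilbert-valued $V$ write $|\nabla V|^2=\int|\delta_hV|^2d\mu$. By symmetry of $\mu$,
$$\mathbb E\int F^h|\delta_hV|^2d\mu=\mathbb E\,F|\nabla V|^2.\tag{2}$$
The symbol of $L$ is $\ell(\chi)=\int|\chi(h)-1|^2d\mu$. Plancherel and Cauchy–Schwarz give $\|R\|_{2\to2}\le1$ and
$$\|\nabla^*V\|_2\le\|\nabla V\|_2\qquad(V:\Gamma\to\mathcal H).\tag{3}$$

Let $P_y=e^{-y\sqrt L}$. It is convolution with a symmetric probability measure.

**Lemma 4.** For Hilbert-valued $F$, nonnegative $\varphi$, real $f$ and $s\ge y>0$,
$$|y\partial_yP_yF|^2\le2P_y|F|^2,\qquad P_s\varphi\le\frac syP_y\varphi,\qquad y|\nabla P_yf|\le\|f\|_\infty .$$

*Proof.* Let $T_t=e^{-tL}$. Then $P_y=\int_0^\infty\eta_y(t)T_t\,dt$ with $\eta_y(t)=\frac{y}{2\sqrt\pi}t^{-3/2}e^{-y^2/4t}$. Under $\eta_y(t)dt$, the variable $y^2/2t$ has the law of $\gamma^2$, where $\gamma$ is standard normal.

We have $y\partial_y\eta_y=(1-y^2/2t)\eta_y$ and $\operatorname{Var}\gamma^2=2$, so Cauchy–Schwarz gives the first bound. The second follows from $\eta_s\le(s/y)\eta_y$. For the third, Jensen's inequality gives
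$$T_tf^2-(T_tf)^2=2\int_0^tT_r|\nabla T_{t-r}f|^2dr\ge2t|\nabla T_tf|^2 .$$
Hence $|\nabla T_tf|\le(2t)^{-1/2}\|f\|_\infty$. Integrate against $\eta_y$ and use that $|\gamma|$ has mean at most $1$. ∎

On $\Gamma\times(0,\infty)$ put $\square=\partial_y^2-L$ and $[\![F]\!]=\int_0^\infty y\,\mathbb EF(\cdot,y)\,dy$. A subscript $y$ on a function of $(x,y)$ denotes a derivative. If $Z=P_yZ_0$ and $\Phi$ is smooth near the convex hull of the range of $Z_0$, then
$$\square\Phi(Z)=D^2\Phi(Z)[Z_y,Z_y]+2\int\big(\Phi(Z^h)-\Phi(Z)-D\Phi(Z)\delta_hZ\big)d\mu,\tag{4}$$
$$[\![\square\Phi(Z)]\!]=\mathbb E\Phi(Z_0)-\Phi(\mathbb EZ_0).\tag{5}$$
Identity (4) follows from $\square Z=0$, and (5) from integration by parts in $y$. Since $\Gamma$ is finite, $Z$ is smooth up to $y=0$ and its derivatives decay exponentially.

## 3. The endpoint estimate

**Proposition 5.** Let $0<\varepsilon\le1/10$, and let $A,E\subset\Gamma$ satisfy $0<|A|\le|E|$. If $f:\Gamma\to\mathbb R$ and $g:\Gamma\to\mathcal H$ satisfy $|f|\le\mathbf 1_E$ and $|g|\le\mathbf 1_A/|A|$, then
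$$\mathbb E[Rf\cdot g]\le\Big(\frac2\pi+C\varepsilon\Big)\log\frac{|E|}{|A|}+\frac C\varepsilon\log\frac1\varepsilon .$$

The proof occupies this section. Put $H_0=\log(|E|/|A|)$ and $H=H_0+\log(1/\varepsilon)$. Call a quantity *negligible* if it is $O(\varepsilon H+\varepsilon^{-1}\log(1/\varepsilon))$. For example, $\sqrt{H\log(1/\varepsilon)}$ is negligible.

Let $\rho_0=\mathbf 1_A/|A|+1/|E|$. Then
$$|g|\le\rho_0,\qquad\mathbb E[|g|^2/\rho_0]\le1,\qquad\mathbb E[\rho_0\mathbf 1_E]\le2 .$$
With $\theta=|A|/|E|$ we also have
$$\begin{aligned}\mathbb E[\rho_0\log\rho_0]-\mathbb E\rho_0\log\mathbb E\rho_0&\le\mathbb E\big[\rho_0\log(|E|\rho_0)-\rho_0+1/|E|\big]\\&=(1+\theta)\log(1+1/\theta)-1\le H_0+\log2.\end{aligned}\tag{6}$$

Define
$$u=P_yf,\quad v=yu_y,\quad N^2=u_y^2+|\nabla u|^2,\quad G=P_yg,\quad\rho=P_y\rho_0,\quad\sigma=\sqrt\rho,\quad m=G/\rho .$$
Then $|u|\le1$ and $|m|\le1$. By Lemma 4, $|v|\le\sqrt2$ and $|\nabla u|\le1/y$.

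Let $\Pi_b:\mathcal H\to\mathcal H$ replace each coordinate by the nearest point of $[-b,b]$. This map is 1-Lipschitz. Put
$$\bar m=\Pi_{\varepsilon y}m,\qquad r=m-\bar m,\qquad J=u_y\,\bar m\cdot\nabla\rho-\rho_y\,\bar m\cdot\nabla u .$$
Thus $|\bar m|\le1$, $|r|\le1$ and $|\bar m_h|\le\varepsilon y$. We will bound $2[\![J]\!]$ and show that it differs negligibly from $\mathbb E[Rf\cdot g]$.

### Step 1. A family of Bellman functions

Let $\lambda=\pi/(2(1+\varepsilon))$. Let $\psi$ be one of the functions
$$1,\qquad\psi_1(u)=1-\frac{u^2}{(1+\varepsilon)^2},\qquad c(u)=\cos\lambda u .$$
Each satisfies $\psi(0)=1$ and $\varepsilon/2\le\psi\le1$ on $[-1,1]$. Also $c\ge\psi_1/2$ there. These bounds follow from $\cos(\pi t/2)\ge1-t$ for $0\le t\le1$.

Put $B_\psi=\rho\log(\rho/\psi(u))$. By (5) and (6),
$$[\![\square B_\psi]\!]\le H_0+\log2+2\log(2/\varepsilon).\tag{7}$$

At any point, and for any $\kappa\in\mathbb R$ and $k\in\mathcal H$, we claim that
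$$\square B_\psi\ge2\kappa\rho_y+2k\cdot\nabla\rho-\frac\rho\psi\,\mathcal E,\tag{8}$$
where $\psi,\psi',\psi''$ are evaluated at $u$ and
$$\mathcal E=\kappa^2\psi+2\kappa\psi'u_y+\psi''u_y^2+2\int\big(e^{k_h}\psi(u^h)-(1+k_h)\psi-\psi'\delta_hu\big)d\mu .$$

Indeed, the Hessian term in (4) equals
$$\rho\Big(\frac{\rho_y}\rho-\frac{\psi'u_y}\psi\Big)^2-\frac{\rho\psi''u_y^2}\psi,$$
and we apply $t^2\ge2\kappa t-\kappa^2$ to the square. The integrand in (4) equals
$$\rho^h\log\frac{\rho^h}b-\rho^h+\rho+\frac{\rho\psi'\delta_hu}\psi,\qquad b=\frac{\rho\,\psi(u^h)}\psi,$$
and we apply $t\log(t/b)-t\ge k_ht-be^{k_h}$ with $t=\rho^h$. This proves (8).

### Step 2. Energy estimates

Define
$$Q(y)^2=\mathbb E\big[\rho_y^2/\rho+|\nabla\sigma|^2+\rho N^2+\rho|\nabla v|^2+\rho|m_y|^2+\rho|\nabla m|^2\big](y).$$
We claim that
$$[\![\rho N^2/c(u)]\!]\lesssim H,\qquad\int_0^\infty yQ(y)^2dy\lesssim H.\tag{9}$$

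For $\psi=1$, use (4) and the inequality $t\log t-t+1\ge(\sqrt t-1)^2$. They give $\square B_1\ge\rho_y^2/\rho+2|\nabla\sigma|^2$. For $\psi=\psi_1$, inequality (8) with $\kappa=0$ and $k=0$ gives $\square B_{\psi_1}\ge\rho N^2/\psi_1$. Together with (7), these prove the first bound in (9) and control the first three terms of $Q^2$.

Next, Lemma 4 applied to $F=\nabla u(\cdot,y/2)$ gives $|\nabla v(\cdot,y)|^2\le8P_{y/2}|\nabla u(\cdot,y/2)|^2$. It also gives $\rho(\cdot,3y/2)\le3\rho(\cdot,y/2)$. Since $P_{y/2}$ is symmetric,
$$\mathbb E[\rho|\nabla v|^2](y)\le24\,\mathbb E[\rho|\nabla u|^2](y/2).$$
This controls the fourth term.

Finally, (4) gives
$$\square(|G|^2/\rho)=2\rho|m_y|^2+2\int\rho^h|\delta_hm|^2d\mu .$$
By (2) and (5), $[\![\rho|m_y|^2+\rho|\nabla m|^2]\!]\le1/2$. This proves (9).

### Step 3. The main term

Put $a=\bar m\cdot\nabla u$. In (8) choose
$$\psi=c,\qquad\kappa=-\lambda a,\qquad k=\lambda u_y\bar m .$$
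Then $2\kappa\rho_y+2k\cdot\nabla\rho=2\lambda J$.

Let $\tau_h=a\bar m_h$ and $d_h=\delta_hu$. We have $|\tau_h|\le\varepsilon$ and $|k_h|\le3\varepsilon$. Since $c$ is concave on $[-1-\varepsilon,1+\varepsilon]$,
$$\begin{aligned}c(u+d_h)&\le c(u+\tau_h)+c'(u+\tau_h)(d_h-\tau_h)\\&\le c+c'd_h-\lambda^2c\,(\tau_hd_h-\tau_h^2/2)+C\varepsilon(\tau_h^2+d_h^2).\end{aligned}$$
The second line is Taylor's formula, with $c''=-\lambda^2c$. Multiplying by $e^{k_h}=1+k_h+k_h^2/2+O(\varepsilon k_h^2)$ gives
$$e^{k_h}c(u^h)-(1+k_h)c-c'd_h\le\tfrac12ck_h^2+c'k_hd_h-\lambda^2c\,(\tau_hd_h-\tau_h^2/2)+C\varepsilon(k_h^2+\tau_h^2+d_h^2).$$

Integrate in $h$, using $k\cdot d=\lambda u_ya$, $\tau\cdot d=a^2$ and $|k|^2+|\tau|^2+|d|^2\lesssim N^2$. We obtain
$$\begin{aligned}\mathcal E&\le\lambda^2ca^2-2\lambda c'au_y-\lambda^2cu_y^2\\&\quad+\lambda^2cu_y^2|\bar m|^2+2\lambda c'au_y-\lambda^2ca^2(2-|\bar m|^2)+C\varepsilon N^2\\&=\lambda^2c\,(a^2+u_y^2)(|\bar m|^2-1)+C\varepsilon N^2\le C\varepsilon N^2 .\end{aligned}$$
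Hence $2\lambda J\le\square B_c+C\varepsilon\rho N^2/c$. By (7) and (9),
$$2[\![J]\!]\le\frac2\pi H_0+\text{negligible}.\tag{10}$$

### Step 4. Reduction to a divergence term

Since $\int_0^\infty y\sqrt\ell\,e^{-2y\sqrt\ell}dy=1/(4\sqrt\ell)$, Plancherel gives
$$\tfrac14\mathbb E[Rf\cdot g]=-[\![G_y\cdot\nabla u]\!]=-[\![G\cdot\nabla u_y]\!].\tag{11}$$

We first bound the remainder $r$. For convex $\Psi$, Jensen's inequality gives $\mathbb E[\rho\Psi(m_h)]\le\mathbb E[\rho_0\Psi(g_h/\rho_0)]$. Apply this at height $y$ to the convex functions
$$\Psi(t)=(|t|-\varepsilon y)_+\quad\text{and}\quad\Psi(t)=\frac{(|t|-\varepsilon y)_+^2}{y+(|t|-\varepsilon y)_+}.$$
Their integrals over $y>0$ are at most $t^2/(2\varepsilon)$ and $t^2\log(1+1/\varepsilon)$, respectively. Put $b_1=\int|r_h|\,d\mu$ and $b_2=\int\frac{r_h^2}{y+|r_h|}d\mu$. Since $\mathbb E[|g|^2/\rho_0]\le1$,
$$\int_0^\infty\mathbb E[\rho b_1]\,dy\le\frac1{2\varepsilon},\qquad\int_0^\infty\mathbb E[\rho b_2]\,dy\le\log(1+1/\varepsilon).\tag{12}$$

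For the first expression in (11), write $G_y=\rho_y\bar m+\rho_yr+\rho m_y$. By Step 2 and Cauchy–Schwarz, $|[\![\rho m_y\cdot\nabla u]\!]|\lesssim\sqrt H$. Also
$$(r\cdot\nabla u)^2\le b_2\int(y+|r_h|)(\delta_hu)^2d\mu\le b_2\big(y|\nabla u|^2+2|r||\nabla u|\big)\le3b_2/y .$$
By (9) and (12), it follows that $|[\![\rho_y\,r\cdot\nabla u]\!]|\lesssim\sqrt{H\log(1/\varepsilon)}$. Thus
$$\tfrac14\mathbb E[Rf\cdot g]=-[\![\rho_y\,\bar m\cdot\nabla u]\!]+\text{negligible}.\tag{13}$$

For the second expression, write $G=\rho\bar m+\rho r$. Since $|\delta_hu_y|\le2\sqrt2/y$, (12) gives $|[\![\rho r\cdot\nabla u_y]\!]|\lesssim1/\varepsilon$. The discrete product rule gives
$$-\rho\,\bar m\cdot\nabla u_y=u_y\,\bar m\cdot\nabla\rho-\bar m\cdot\nabla(\rho u_y)+\int\bar m_h\,\delta_h\rho\,\delta_hu_y\,d\mu .$$
The last term is at most $\varepsilon\int|\delta_h\rho||\delta_hv|\,d\mu$ in absolute value. We have
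$$(\delta_h\rho)^2\le2(\rho+\rho^h)(\delta_h\sigma)^2.\tag{14}$$
By (14), Cauchy–Schwarz and (2), the average of that term is $O(\varepsilon Q(y)^2)$. Its contribution is therefore negligible. With $w=\rho v=y\rho u_y$, we get
$$\tfrac14\mathbb E[Rf\cdot g]=[\![u_y\,\bar m\cdot\nabla\rho]\!]-\int_0^\infty\mathbb E[\bar m\cdot\nabla w]\,dy+\text{negligible}.\tag{15}$$

Add (13) and (15) and compare with (10). Proposition 5 follows once we show that the integral in (15) is negligible.

### Step 5. Comparison of two heights

Fix $y$, and put $s=y/\varepsilon$ and $P=P_{s-y}$. Let
$$\tilde\rho=\rho(\cdot,s)=P\rho,\qquad\tilde\sigma=\sqrt{\tilde\rho},\qquad\tilde m=\Pi_{\varepsilon y}m(\cdot,s),\qquad\zeta=\bar m-P\tilde m .$$
Functions without a tilde are evaluated at height $y$. Since $P$ is symmetric and commutes with $\nabla$,
$$\mathbb E[\bar m\cdot\nabla w]=\mathbb E[\zeta\cdot\nabla w]+\mathbb E[\tilde m\cdot\nabla Pw].\tag{16}$$

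Define
$$\mathcal I(w,\rho)=\mathbb E\int\frac{(\delta_hw)^2}{\rho+\rho^h}\,d\mu .$$
Then
$$\mathcal I(Pw,P\rho)\le\mathcal I(w,\rho)\lesssim Q(y)^2.\tag{17}$$
The first inequality is Cauchy–Schwarz for $P$. The second follows from $\delta_hw=\rho\,\delta_hv+v^h\delta_h\rho$ and (14).

*The first term of (16).* Put $e(y)=\mathbb E[\rho|m|^2](y)$, so that $e\ge0$ and $e(0)\le1$. Let $P(x,x')$ be the kernel of $P$. By Jensen's inequality and the Lipschitz property of $\Pi_{\varepsilon y}$,
$$\mathbb E[\rho|\zeta|^2]\le\mathbb E_x\sum_{x'}P(x,x')\rho(x,y)\,|m(x,y)-m(x',s)|^2=e(y)-e(s).$$
The equality follows by expanding the square and using $P\rho=\tilde\rho$ and $P(\rho m)=\tilde\rho\,m(\cdot,s)$.

Moreover, $|\zeta_h|\le2\varepsilon y$ and $\rho^h\le2\rho+2(\delta_h\sigma)^2$. Hence
$$\mathbb E\int\zeta_h^2(\rho+\rho^h)\,d\mu\le3(e(y)-e(s))+8\varepsilon^2y^2Q(y)^2 .$$
Cauchy–Schwarz and (17) now give
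$$|\mathbb E[\zeta\cdot\nabla w]|\lesssim Q(y)\sqrt{e(y)-e(s)}+\varepsilon yQ(y)^2.\tag{18}$$

*The second term of (16).* Write $Pw=\alpha\tilde\sigma$. Then $|\alpha|\le\sqrt2\,\tilde\sigma$ and
$$\|\alpha\|_2^2=\mathbb E\frac{(Pw)^2}{P\rho}\le\mathbb E\frac{w^2}\rho\le y^2Q(y)^2 .$$
We have the two identities
$$\tilde\sigma\,\delta_h\alpha=\delta_hPw-\alpha^h\delta_h\tilde\sigma,\qquad\tilde\sigma^h\delta_h\alpha=\delta_hPw-\alpha\,\delta_h\tilde\sigma .$$
Use the first when $\tilde\sigma\ge\tilde\sigma^h$ and the second otherwise. This gives
$$|\delta_h\alpha|\le\frac{\sqrt2\,|\delta_hPw|}{(\tilde\rho+\tilde\rho^h)^{1/2}}+\sqrt2\,|\delta_h\tilde\sigma| .$$
By (17), $\|\nabla\alpha\|_2\lesssim Q(y)+Q(s)$.

The product rule gives
$$\mathbb E[\tilde m\cdot\nabla Pw]=\mathbb E[\alpha\,\tilde m\cdot\nabla\tilde\sigma]+\mathbb E[\alpha\,\nabla^*(\tilde\sigma\tilde m)]+\mathbb E\int\tilde m_h\,\delta_h\alpha\,\delta_h\tilde\sigma\,d\mu .$$
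Since $|\tilde m|\le1$, we have $|\delta_h(\tilde\sigma\tilde m)|\le\tilde\sigma|\delta_hm(\cdot,s)|+|\delta_h\tilde\sigma|$. Thus (3) gives $\|\nabla^*(\tilde\sigma\tilde m)\|_2\le2Q(s)$. Using $|\tilde m_h|\le\varepsilon y$ in the last term, we conclude that
$$|\mathbb E[\tilde m\cdot\nabla Pw]|\lesssim yQ(y)Q(s)+\varepsilon yQ(s)^2.\tag{19}$$

*Integration in $y$.* A change of variable and Frullani's formula give
$$\int_0^\infty yQ(y/\varepsilon)^2dy=\varepsilon^2\int_0^\infty yQ(y)^2dy\lesssim\varepsilon^2H,\qquad\int_0^\infty\frac{e(y)-e(y/\varepsilon)}y\,dy\le\log\frac1\varepsilon .$$
Integrating (18) and (19) and applying Cauchy–Schwarz, we obtain
$$\int_0^\infty|\mathbb E[\bar m\cdot\nabla w]|\,dy\lesssim\sqrt{H\log(1/\varepsilon)}+\varepsilon H .$$
This is negligible, and Proposition 5 is proved. ∎

## 4. Proof of Theorem 1

### 4.1. The asymptotically sharp upper bound

Let $a_\varepsilon=2/\pi+C\varepsilon$ and $b_\varepsilon=C\varepsilon^{-1}\log(1/\varepsilon)\ge1$ be the constants of Proposition 5. Define
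$$K(t,s)=\frac{a_\varepsilon}s\mathbf 1_{\{t<s\}}+\frac{b_\varepsilon}{\sqrt{st}}\mathbf 1_{\{s<t\}}.$$
For arbitrary sets $A,E$ and functions with $|f|\le\mathbf 1_E$ and $|g|\le\mathbf 1_A$, we claim that
$$\mathbb E[Rf\cdot g]\le\int_0^{|A|}\!\!\int_0^{|E|}K(t,s)\,ds\,dt.\tag{20}$$
If $0<|A|\le|E|$, the right side equals $a_\varepsilon|A|(1+\log(|E|/|A|))+2b_\varepsilon|A|$, and Proposition 5 applies. If $|A|>|E|$, it is at least $4\sqrt{|A||E|}-2|E|\ge\sqrt{|A||E|}$, and the $L^2$ bound applies.

For general $f,g$ write
$$f=\int_0^\infty\operatorname{sgn}(f)\,\mathbf 1_{\{|f|>t\}}dt,\qquad g=\int_0^\infty\frac g{|g|}\mathbf 1_{\{|g|>t\}}dt .$$
Let $f^*,g^*$ be the decreasing rearrangements of $|f|,|g|$. Apply (20) to each pair of layers, substitute $s=rt$, and use Hölder's inequality:
$$\mathbb E[Rf\cdot g]\le\iint K(t,s)g^*(t)f^*(s)\,ds\,dt\le\|f\|_p\|g\|_{p'}\int_0^\infty K(1,r)r^{-1/p}dr .$$
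For $p\ge4$ the last integral is at most $a_\varepsilon p+4b_\varepsilon$. The choice $\varepsilon=\frac1{10}\sqrt{(\log p)/p}$ gives
$$\|R\|_{p\to p}\le\frac2\pi p+C\sqrt{p\log p}.$$
For $2\le p\le4$ this bound follows from the next subsection.

### 4.2. The explicit upper bound

For a Hermitian matrix $M$ let $(\mathcal SM)_{jk}=-i\operatorname{sgn}(j-k)M_{jk}$, which is again Hermitian. Let $\gamma_p$ be the best constant in the Schatten norm inequality $\|\mathcal SM\|_p\le\gamma_p\|M\|_p$, over Hermitian matrices of all sizes.

We recall the classical argument (see [GK]) showing that
$$\gamma_p\le\cot\frac\pi{2p}\qquad(p=2,4,8,\dots).\tag{21}$$
Let $T=\mathcal SM$, and let $M_d$ be the diagonal of $M$. The matrix $(M+iT)^2$ is triangular with diagonal $M_d^2$. Comparing entries gives $T^2+M_d^2=M^2+\mathcal S(MT+TM)$. Hence
$$\|T\|_{2p}^2\le\|M\|_{2p}^2+2\gamma_p\|M\|_{2p}\|T\|_{2p}.$$
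So $\gamma_{2p}\le\gamma_p+\sqrt{1+\gamma_p^2}$, and (21) follows from $\gamma_2\le1$.

Regard the characters of $\Gamma$ as vectors in the real Hilbert space $L^2(\mu;\mathbb C)$. Then $|\chi-\omega|^2=\ell(\chi\bar\omega)$. Let $W$ be a standard Gaussian vector in this space, and let $(e_j)$ be an orthonormal basis. Multiplication by $f$ on $L^2(\Gamma)$ has the Hermitian matrix $(\hat f(\chi\bar\omega))_{\chi,\omega}$. Define
$$T_{\chi\omega}=-i\operatorname{sgn}\langle W,\chi-\omega\rangle\,\hat f(\chi\bar\omega).$$
Ordering the characters by $\langle W,\chi\rangle$ shows that $\operatorname{tr}|T|^p\le\gamma_p^p\sum_x|f(x)|^p$ almost surely.

Put $F=L^{-1/2}f$. The matrix $T_j=\mathbb E_W[\langle W,e_j\rangle T]$ has entries $-i\sqrt{2/\pi}\,\langle\chi-\omega,e_j\rangle\hat F(\chi\bar\omega)$. By symmetry of $\mu$, the integrals $\int(\chi-\omega)\overline{(\chi-\omega')}\,d\mu$ are real. Thus, for $\xi\in L^2(\Gamma)$,
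$$\begin{aligned}\frac\pi2\sum_j\|T_j\xi\|_2^2&=\int\sum_\chi\Big|\sum_\omega(\chi(h)-\omega(h))\hat F(\chi\bar\omega)\hat\xi(\omega)\Big|^2d\mu(h)\\&=\int\|\xi\,\delta_{-h}F\|_2^2\,d\mu(h)=\mathbb E\big[|\xi|^2|Rf|^2\big].\end{aligned}$$
Bessel's inequality gives $\sum_j\|T_j\xi\|_2^2\le\mathbb E_W\|T\xi\|_2^2$. Take $\xi=\xi_x$, a unit vector supported at $x$. By Jensen's inequality,
$$|Rf(x)|^p\le(\pi/2)^{p/2}\,\mathbb E_W\langle|T|^p\xi_x,\xi_x\rangle .$$
Summing over $x$ proves
$$\|R\|_{p\to p}\le\sqrt{\pi/2}\;\gamma_p\qquad(p\ge2).\tag{22}$$

By (21), $\|R\|_{p\to p}\le\sqrt{2/\pi}\,p$ when $p=2^k$. Apply the Riesz–Thorin theorem to the scalar operators $f\mapsto\eta\cdot Rf$, where $\eta:\Gamma\to\mathcal H$ and $|\eta|\le1$. Their real and complex $L^p\to L^p$ norms coincide. For $p=2^k/(1-\vartheta/2)$ with $0\le\vartheta\le1$, this gives
$$\|R\|_{p\to p}\le\sqrt{2/\pi}\;2^\vartheta(1-\vartheta/2)\,p\le\sqrt{2/\pi}\,\frac2{e\log2}\,p<0.85\,p .$$

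*Remark.* Sharp inequalities of the type (21) for general $p$ are the subject of the recent preprint [X2], which we do not use. Even with $\gamma_p=\cot\frac\pi{2p}$, the bound (22) has slope $\sqrt{2/\pi}>2/\pi$. It therefore cannot replace Section 3.

### 4.3. The lattice

Let $f$ be finitely supported on $\mathbb Z^n$, and periodize it on $(\mathbb Z/M)^n$. At a fixed point $x$, the periodic Riesz vector is a Riemann sum for the Fourier integral defining $Rf(x)$. The multiplier is bounded and continuous away from the origin, so these sums converge as $M\to\infty$. Fatou's lemma and density transfer both upper bounds to $\mathbb Z^n$.

### 4.4. The lower bound

We use a standard transference argument. On the cube, the identity $\langle L^{1/2}f,\varphi\rangle=\langle Rf,\nabla\varphi\rangle$ gives
$$|\langle L^{1/2}f,\varphi\rangle|\le c_p\|f\|_p\|\nabla\varphi\|_{p'}.\tag{23}$$
Let $n=2N$ and $k=\frac12\sum_jx_j$. Take $f=F(k)$ and $\varphi=\Phi(k)$, with $F,\Phi$ finitely supported on $\mathbb Z$. Then
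$$\tfrac2NLf=(1+\tfrac kN)\partial^-F-(1-\tfrac kN)\partial^+F,\qquad\tfrac2N|\nabla\varphi|^2=\tfrac12(1+\tfrac kN)|\partial^-\Phi|^2+\tfrac12(1-\tfrac kN)|\partial^+\Phi|^2 .$$
Also $\mathbb P(k=j)/\mathbb P(k=0)\to1$ for each fixed $j$ as $N\to\infty$.

The spectrum of $\frac2NL$ lies in $[0,4]$, where the square root is a uniform limit of polynomials. We may therefore multiply (23) by $\sqrt{2/N}/\mathbb P(k=0)$ and pass to the limit. This gives (23) on $\mathbb Z$ with the cube constant. With the lattice constant, (23) holds on $\mathbb Z$ by definition.

Now apply (23) on $\mathbb Z$ to $F(\cdot/r)$ and $\Phi(\cdot/r)$, where $F,\Phi\in C_c^\infty(\mathbb R)$, and let $r\to\infty$. The right side tends to $c_p\|F\|_p\|\Phi'\|_{p'}$. By Poisson summation and $2r|\sin(\xi/2r)|\to|\xi|$, the left side tends to $|\int F\,\mathsf H\Phi'|$, where $\mathsf H$ is the Hilbert transform.

Derivatives of test functions are dense in $L^{p'}(\mathbb R)$. Hence $c_p\ge\|\mathsf H\|_{p'\to p'}$, and this norm equals $\cot\frac\pi{2p}$ by Pichorides [P]. ∎

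## 5. Proofs of Theorem 2 and Corollary 3

For a function $U$ differentiable at $(x,y)\in\mathbb H^2$, write
$$\mathcal JU=U(x+h,y+k)-U(x,y)-DU(x,y)(h,k).$$
For $t>0$ define the continuous function
$$v_t(x,y)=\big((|y|-t)^2-|x|^2\big)\mathbf 1_{\{|x|+|y|>t\}}.$$

**Lemma 6.** Let $x,y\ne0$ and $S=|x|+|y|$. For all $h,k\in\mathbb H$,
$$\mathcal Jv_t\le|k|^2-|h|^2\quad\text{if }t<S,\qquad\mathcal Jv_t\le\Theta_{t+|x|-|y|}(h,k)\quad\text{if }t>S .$$

*Proof.* The function $|y|^2-|x|^2-2t|y|+t^2$ majorizes $v_t$ everywhere. If $t<S$, it equals $v_t$ near $(x,y)$. Since $-2t|y|$ is concave, the first bound follows.

Let $t>S$. Then $v_t$ vanishes near $(x,y)$. Put
$$r=|x|,\qquad b=t-|y|>r,\qquad a=r+b,\qquad\xi=|x+h|,\qquad\eta=|y+k|-t .$$
Then
$$\mathcal Jv_t=(\eta^2-\xi^2)\mathbf 1_{\{\xi+\eta>0\}},\qquad\xi\ge\big||h|-r\big|,\qquad|\eta+b|\le|k| .$$

Suppose that $\mathcal Jv_t>0$. Then $\eta>\xi$, so $|k|-b>\big||h|-r\big|$. Hence $|k|>|h|$ and $|h|+|k|>a$, and
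$$\mathcal Jv_t\le(|k|-b)^2-(|h|-r)^2=(|h|+|k|-a)(|k|-|h|-b+r)\le\Theta_a(h,k).$$

Suppose that $\Theta_a(h,k)<0$. Then $|h|-|k|>a$, so $\xi\ge|h|-r>|k|+b\ge|\eta|$. Hence
$$\mathcal Jv_t\le(|k|+b)^2-(|h|-r)^2=-(|h|-|k|-a)(|h|+|k|+b-r)\le\Theta_a(h,k).$$

In the remaining case, $\mathcal Jv_t\le0\le\Theta_a(h,k)$. ∎

*Proof of Theorem 2.* Both hypotheses imply $d\langle Y\rangle\le d\langle X\rangle$; in case (b), let $a\to\infty$. This settles $p=2$. For $p\ne2$ define
$$U(x,y)=\begin{cases}\displaystyle\int_0^\infty t^{p-3}v_t(x,y)\,dt,&p>2,\\[2mm]\displaystyle\int_0^\infty t^{p-3}\big(|y|^2-|x|^2+v_t(y,x)\big)dt,&p<2.\end{cases}$$
Direct integration gives
$$U(x,y)=\kappa_p\big(|y|-(p^*-1)|x|\big)(|x|+|y|)^{p-1},$$
where $\kappa_p=\frac2{p(p-1)(p-2)}$ for $p>2$ and $\kappa_p=\frac2{p(2-p)}$ for $p<2$. Thus $U\le0$ when $|y|\le|x|$. Burkholder's majorization [B] states that
$$|y|^p-(p^*-1)^p|x|^p\le p(1-1/p^*)^{p-1}\kappa_p^{-1}U(x,y).\tag{24}$$

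Let $x,y\ne0$ and $\Lambda=S^{p-2}/|p-2|$. Integrating Lemma 6 in $t$ gives
$$\mathcal JU\le\Lambda(|k|^2-|h|^2)+\int_S^\infty t^{p-3}\,\Xi_t\,dt,\qquad\Xi_t=\begin{cases}\Theta_{t+|x|-|y|}(h,k),&p>2,\\\Theta_{t+|y|-|x|}(k,h),&p<2.\end{cases}\tag{25}$$
The integral vanishes when $|h|+|k|\le2\min(|x|,|y|)$. Scaling $(h,k)$ to zero therefore yields
$$\tfrac12D^2U(x,y)[(h,k),(h,k)]\le\Lambda(|k|^2-|h|^2).\tag{26}$$

We may assume $\|X\|_p<\infty$, so that $X^*=\sup_t|X_t|\in L^p$. By restricting to the events $\{|X_0|\le M\}$, we may assume that $X_0$ and $Y_0$ are bounded.

Fix $\delta>0$ and replace $X,Y$ by $(X,\delta),(Y,\delta)\in\mathbb H\oplus\mathbb R$. The hypotheses are unchanged. As a function of the original variables, $U$ is now smooth, with derivatives bounded on bounded sets. Itô's formula in Hilbert space [M], with (25), (26) and $U(X_0,Y_0)\le0$, gives
$$U(X_T,Y_T)\le N_T+\int_0^T\Lambda\,d([Y]-[X])+\sum_{s\le T}\int_S^\infty t^{p-3}\,\Xi_t\,dt.\tag{27}$$
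Here $N$ is a local martingale with $N_0=0$. The quantities $S,\Lambda,\Xi_t$ are evaluated at $(X_{s-},Y_{s-};\Delta X_s,\Delta Y_s)$.

Disintegrate the compensator of the joint jump measure as $K_s(dh,dk)\,dA_s$, choosing the predictable increasing process $A$ so that $d\langle X\rangle,d\langle Y\rangle\ll dA$. The hypotheses become inequalities between densities with respect to $dA$. Outside one $\mathbb P\otimes dA$-null set they hold for all rational $a>0$, and hence for all $a>0$ by dominated convergence. They may therefore be used with the predictable values of $a$ occurring in (25).

We check that the finite-variation terms in (27) are locally integrable. The process $\Lambda$ is locally bounded, which handles the bracket term. For $p<2$, the sum is handled by $|\Xi_t|\le|h|^2+|k|^2$.

For $p>2$, the negative part of $\Xi_t$ is at most $|h|^2$ and vanishes for $t>S+|h|$. Thus
$$\int_S^\infty t^{p-3}\,\Xi_t^-\,dt\le\frac{|h|^2(S+|h|)^{p-2}}{p-2}.$$
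The sum of these terms is locally integrable, because $\sum|\Delta X|^2$ and $\sum|\Delta X|^p$ are. By hypothesis (a), the compensator of the positive parts is at most that of the negative parts. So the positive parts are locally integrable too.

The compensator of the finite-variation terms in (27) is nonincreasing. In case (a), this holds for each of the two terms. In case (b), write $\Lambda=\int_S^\infty t^{p-3}dt$ and apply the hypothesis for each $t$.

Consequently $U(X_T,Y_T)\le N'_T$ for a local martingale $N'$ with $N'_0=0$. By (24), $N'$ is bounded below by a constant multiple of $-(X^*)^p$, which is integrable. Hence $N'$ is a supermartingale, and (24) gives
$$\mathbb E|Y_T|^p\le(p^*-1)^p\,\mathbb E|X_T|^p .$$
Let $\delta\to0$ and take the supremum over $T$. ∎

*Proof of Corollary 3.* Case 1 holds because $\Theta_a(h,k)\le0$ when $|k|\le|h|$.

Case 2 follows from the inequality $|k|^2-|h|^2+\Theta_a(k,h)\le(|k|^2-|h|^2)_+$.

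In case 3, every jump has $h=0$ or $k=0$. For such jumps, $\Theta_a(h,k)=\omega_a(|k|)-\omega_a(|h|)$ with $\omega_a(t)=t(t-a)_+$. The functions $t^2$, $\omega_a(t)$ and $t^2-\omega_a(t)=t\min(t,a)$ are nondecreasing and vanish at $0$. Integrating the assumed comparison of jump counts against their derivatives gives the hypotheses of both (a) and (b). ∎

## References

- [BW] R. Bañuelos, G. Wang, *Sharp inequalities for martingales with applications to the Beurling–Ahlfors and Riesz transforms*, Duke Math. J. 80 (1995).
- [B] D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque 157–158 (1988).
- [D] F. D'Emilio, *Predictable subordination, sharp martingale inequalities and applications*, arXiv:2609.12238.
- [DW] F. D'Emilio, B. D. Wick, *Martingale transforms and compensated Bellman estimates for Dunkl Riesz transforms*, arXiv:2609.12117.
- [DIPV] K. Domelevo, P. Ivanisvili, S. Petermichl, A. Volberg, *Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function*, arXiv:2606.20289.
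- [GK] I. Gohberg, M. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, AMS, 1970.
- [GPPR] A. González-Pérez, J. Parcet, J. Pérez García, É. Ricard, *Riesz–Schur transforms*, arXiv:2411.09324.
- [IM] T. Iwaniec, G. Martin, *Riesz transforms and related singular integrals*, J. Reine Angew. Math. 473 (1996).
- [JMP] M. Junge, T. Mei, J. Parcet, *Noncommutative Riesz transforms – dimension free bounds and Fourier multipliers*, J. Eur. Math. Soc. 20 (2018).
- [LP1] F. Lust-Piquard, *Riesz transforms associated with the number operator on the Walsh system and the fermions*, J. Funct. Anal. 155 (1998).
- [LP2] F. Lust-Piquard, *Dimension free estimates for discrete Riesz transforms on products of abelian groups*, Adv. Math. 185 (2004).
- [M] M. Métivier, *Semimartingales*, de Gruyter, 1982.
- [OW] R. O'Neil, G. Weiss, *The Hilbert transform and rearrangement of functions*, Studia Math. 23 (1963).
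- [O1] A. Osękowski, *Sharp and strict $L^p$-inequalities for Hilbert-space-valued orthogonal martingales*, Electron. J. Probab. 16 (2011).
- [O2] A. Osękowski, *Sharp Martingale and Semimartingale Inequalities*, Birkhäuser, 2012.
- [P] S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972).
- [Pi] G. Pisier, *Riesz transforms: a simpler analytic proof of P. A. Meyer's inequality*, Séminaire de Probabilités XXII (1988).
- [W] G. Wang, *Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities*, Ann. Probab. 23 (1995).
- [X1] *Cotlar martingale transforms and related singular integrals*, arXiv:2604.09365.
- [X2] *Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections*, arXiv:2610.10158.
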